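\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbb R}\def\C{\mathbb C}\def\cG{\mathcal G}\def\cS{\mathcal S}\def\cT{\mathcal T}
\def\ii{\mathrm i}\def\d{\mathrm d}\def\eps{\varepsilon}\def\wto{\rightharpoonup}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}\def\spec{\operatorname{spec}}

\title{Soliton resolution for a Schr\"odinger equation on a comb\\ with arbitrarily many nonlinear point interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Schr\"odinger equation on a comb, namely a chain of $n$ vertices each carrying at least one half-line, with a cubic nonlinearity concentrated at every vertex. For any $n$ and any edge lengths, we prove that every solution bounded in the energy space splits asymptotically into a standing wave and a linear wave. In the defocusing case this covers all finite energy data, and the standing wave is fixed up to its phase. This establishes Komech's global attraction conjecture for a Schr\"odinger field coupled to any number of oscillators in this geometry. The main obstacle is the infinite family of modes that can be trapped between adjacent vertices. We exclude them by continuation to complex time and a congruence obstruction for sums of two squares.
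\end{abstract}

\section{Introduction}

Point nonlinearities entered the Schr\"odinger equation as models of resonant tunnelling \cite{PJC} and of scattering by thin nonlinear layers \cite{MA}. Their Cauchy problem in dimension one was solved in \cite{AT}, and the later theory is reviewed in \cite{Ten}. For a single centre, solitary waves are asymptotically stable under spectral assumptions \cite{BKKS}, and all solutions of the purely defocusing cubic equation scatter \cite{HKV}. For two centres, simulations suggest that the nonlinearity suppresses quantum beating \cite{CFN}.

Komech conjectured that every finite energy solution of a generic $U(1)$-invariant Hamiltonian equation converges locally to a standing wave; see \cite{KoKo,CKK}. Attraction to the set of standing waves is known for the Klein--Gordon field coupled to one oscillator \cite{KK07}, and to several oscillators that are sufficiently close to each other \cite{KK10}. At larger distances there are counterexamples, built from modes trapped between the oscillators \cite{KK10}. These proofs confine the time spectrum of limiting trajectories to a compact set and then apply the Titchmarsh convolution theorem. For the Schr\"odinger equation the spectral gap is a half-line, and this argument breaks down already for one oscillator \cite{KoKo}. We know of no published result on attraction to non-trivial standing waves for large data in this setting.

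Here we treat any number of oscillators at arbitrary distances, provided that each of them is attached to a half-line. The equation is
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\ii\partial_t\psi=-\psi'' &\text{on every edge of }\cG,\\[2pt]
\sum_{e\ni v_j}\partial_e\psi(v_j)=F_j(\psi(v_j)),\qquad F_j(q)=(\alpha_j+\beta_j|q|^2)\,q, &j=1,\dots,n,
\end{array}\right.
\end{equation}
where:
\begin{itemize}
\item The comb $\cG$ has vertices $v_1,\dots,v_n$, $n\ge2$. An edge of length $L_j>0$ joins $v_j$ to $v_{j+1}$, and $d_j\ge1$ half-lines are attached to $v_j$. We call $\nu_j$ the degree of $v_j$.
\item Functions in $H^1=H^1(\cG)$ are continuous at the vertices, and $\partial_e$ is the outgoing derivative along $e$.
\item The $\alpha_j$ are real. The $\beta_j$ are either all positive (defocusing) or all negative (focusing).
\item $H$ is the Kirchhoff Laplacian, with form $\|\psi'\|^2$ on $H^1$, and $U(t)=e^{-\ii tH}$. With $\Gamma\psi=(\psi(v_j))_j\in\C^n$, equation \eqref{eq} means
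\[
\ii\partial_t\psi=H\psi+\Gamma^*F(\Gamma\psi)\quad\text{in }H^{-1}.
\]
\item The energy is $E(\psi)=\frac12\|\psi'\|^2+\sum_j\big(\frac{\alpha_j}2|\psi(v_j)|^2+\frac{\beta_j}4|\psi(v_j)|^4\big)$.
\item A standing wave is a solution $e^{\ii\omega t}\phi$ with $\omega>0$ and $\phi\in H^1$. The set of profiles $\phi$, including $0$, is $\cS$.
\end{itemize}
Our main result is the following.

\begin{theorem}\label{main}
Let $\psi$ be a solution of \eqref{eq} on $[0,\infty)$ that is bounded in $H^1$. Then there are $\psi_+\in H^1$ and profiles $\phi(t)\in\cS$ such that $r(t)=\psi(t)-\phi(t)-U(t)\psi_+$ satisfies
\begin{equation}\label{res}
\lim_{t\to\infty}\big(\|r(t)'\|_{L^2}+\|r(t)\|_{L^p}\big)=0,\qquad 2<p\le\infty .
\end{equation}
One can take $\phi(t)=e^{\ii\vartheta(t)}\phi$ with a fixed $\phi\in\cS$ in the defocusing case. The same holds in the focusing case if $\sum_{j\in J}\nu_j\alpha_j/\beta_j\ne0$ for every non-empty $J\subset\{1,\dots,n\}$.
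\end{theorem}

\begin{corollary}\label{cor}
In the defocusing case every $\psi_0\in H^1$ generates a global solution, and there is $\phi\in\cS$ such that $|\psi(x,t)|\to|\phi(x)|$ locally uniformly as $t\to\infty$.
\end{corollary}

\noindent\textit{Some remarks are in order.}
\begin{enumerate}[1)]
\item There is no smallness, spacing, non-resonance or Fermi golden rule assumption. In particular, the Klein--Gordon counterexamples of \cite{KK10} have no analogue here.
\item The nonlinearity is essential. If $\beta_j=0$ and the $\alpha_j$ are sufficiently negative, there are $n$ bound states, and their superpositions beat forever.
\item In the focusing case the equation is $L^2$-critical, so boundedness is a hypothesis. It holds for data of small mass.
\item We do not claim \eqref{res} for $p=2$. The proof uses both the cubic form of $F_j$ and the presence of a half-line at every vertex. Thus the line with two centres is a special case, but the line with three or more centres is not covered.
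\end{enumerate}

The spectrum $\spec u$ of a bounded function of time is the support of its Fourier transform, with $\spec e^{\ii\omega t}=\{\omega\}$. We call a solution $\varphi\in L^\infty(\R;H^1)$ \emph{nonradiating} if $\spec\varphi(x,\cdot)\subset[0,\infty)$ for every point $x$ of every half-line. Theorem \ref{main} rests on a rigidity statement.

\begin{theorem}\label{rigid}
Every nonradiating solution of \eqref{eq} is a standing wave.
\end{theorem}

Let us describe the mechanism informally. The trace $q$ of a nonradiating solution at a vertex has only non-negative frequencies. The negative frequencies of $|q|^2q$ must be absorbed by Dirichlet modes of the adjacent edges, whose frequencies are proportional to squares. Because the nonlinearity is cubic, the square of the resulting series is, at high frequency, linear in the series itself. This forces a certain negative integer to be a sum of two squares modulo every integer, which is impossible.

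The scheme of limiting trajectories and the use of the Titchmarsh theorem are due to Komech and Komech \cite{KK07,KK10}; see also \cite{Co}. The reduction to Volterra equations for the traces goes back to \cite{AT}. Half-line spectra and complex singularities are used for linear ionization problems in \cite{CCLR}. The path expansion in Lemma \ref{lin} is of the type used in \cite{BI}, and the pairing of past and future Duhamel formulas in Proposition \ref{rad} follows \cite{Tao}.

The paper is organized as follows. Section \ref{s2} collects properties of the dynamics. Section \ref{s3} shows that limiting trajectories are nonradiating and separates the radiation. Section \ref{s4} proves Theorem \ref{rigid}, and Section \ref{s5} proves Theorem \ref{main}.

Throughout, $\|\cdot\|$ is the $L^2(\cG)$ norm, $D=-\ii\partial_t$, $\C_\pm$ are the upper and lower half-planes, and $\tilde u(z)=\overline{u(\bar z)}$. We use the following classical facts for a bounded, uniformly continuous $u$ on $\R$.
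\begin{enumerate}[(F1)]
\item $\spec u\subset[a,\infty)$ if and only if $u$ extends holomorphically to $\C_+$ with $|u(z)|\le Ce^{-a\Im z}$. In that case $u(\cdot+\ii r)=e^{-rD}u$. The symmetric statement holds in $\C_-$.
\item A smooth multiplier that is constant near $+\infty$ and near $-\infty$ preserves bounded, uniformly $\frac14$-H\"older functions.
\item (Titchmarsh \cite[Theorem 4.3.3]{Hor}.) If $\spec u$ has convex hull $[a,b]$, then $\max\spec(|u|^2u)=2b-a$.
\item (Krein \cite[Lecture 16]{Lev}.) If $u$ extends to an entire function that is a quotient of bounded holomorphic functions in each of $\C_\pm$, then it has exponential type. Hence $\spec u$ is compact.
\end{enumerate}

\section{Properties of the dynamics}\label{s2}

For $\omega>0$ let $K(\omega)$ be the symmetric tridiagonal matrix with entries
\[
K_{jj}=\sqrt\omega\Big(d_j+\sum_{l\in\{j-1,j\}}\coth(L_l\sqrt\omega)\Big),\qquad
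K_{j,j+1}=-T_j,\qquad T_j(\omega)=\frac{\sqrt\omega}{\sinh(L_j\sqrt\omega)} .
\]
Terms that refer to non-existent edges or vertices are always omitted. Solving $u''=\omega u$ on each edge gives $\Gamma(H+\omega)^{-1}\Gamma^*=K(\omega)^{-1}$. As $\omega\to\infty$, $K(\omega)-\sqrt\omega\operatorname{diag}(\nu_j)$ decays rapidly with all its derivatives.

\begin{lemma}[Linear flow]\label{lin}
There are matrices $C_\mu$, $\mu\in\mathbb N_0^{n-1}$, with $|C_\mu|\le Ce^{-c|\mu|}$ and $C_0=\operatorname{diag}(1/\nu_j)$, such that, with $\ell_\mu=\sum_j\mu_jL_j$,
\begin{align}
p(r):=\Gamma e^{-rH}\Gamma^*&=(\pi r)^{-1/2}\sum_\mu C_\mu e^{-\ell_\mu^2/4r},&&\Re r>0,\label{heat}\\
\Gamma\sigma(H)\Gamma^*&=\frac1\pi\sum_\mu C_\mu\int_\R\sigma(k^2)e^{\ii k\ell_\mu}\,\d k,&&\sigma\in C_c^\infty(0,\infty).\label{spec}
\end{align}
In particular, $p$ extends continuously to $\{\Re r\ge0,\ r\ne0\}$ with $|p(r)|\le C|r|^{-1/2}$. Moreover $H$ is purely absolutely continuous.
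\end{lemma}

\begin{proof}
Put $\kappa=\sqrt\omega$ and $w_j=e^{-\kappa L_j}$. Write the solution of $(H+\omega)u=\kappa\Gamma^*y$ as $q_je^{-\kappa x}$ on the half-lines at $v_j$, and as $a_je^{-\kappa x}+b_je^{-\kappa(L_j-x)}$ on the $j$-th bounded edge. Then
\[
q_j=a_j+w_jb_j,\quad q_{j+1}=w_ja_j+b_j,\quad d_jq_j+(a_j-w_jb_j)+(b_{j-1}-w_{j-1}a_{j-1})=y_j .
\]
This square system is invertible for all complex $w$ with $|w_j|\le1$. Indeed, if $y=0$, multiplying the last equation by $\bar q_j$, summing and taking real parts gives
\[
\sum d_j|q_j|^2+\sum(1-|w_j|^2)(|a_j|^2+|b_j|^2)=0 .
\]
So $q=0$, and then $a_j=b_j=0$ by induction on $j$. Hence $\kappa K^{-1}$ is a function of $w$ holomorphic near the closed polydisc, and its Taylor series gives $K^{-1}=\kappa^{-1}\sum C_\mu e^{-\kappa\ell_\mu}$. Inverting the Laplace and Stieltjes transforms yields \eqref{heat} and \eqref{spec}.

Let $\cT$ be the span of the vectors $\sigma(H)\Gamma^*y$. By \eqref{spec}, $H$ is absolutely continuous on $\overline\cT$. If $\eta\perp\cT$, then $U(t)\sigma(H)\eta$ vanishes at the vertices, so it evolves by the decoupled Dirichlet Laplacian, which has no singular continuous spectrum. Finally, an eigenfunction of $H$ vanishes on the half-lines, and then on the bounded edges one after the other.
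\end{proof}

\begin{lemma}[Well-posedness and conservation laws]\label{wp}
For $\psi_0\in H^1$, equation \eqref{eq} has a unique maximal solution, continuous with values in $H^1$. It conserves $\|\psi\|$ and $E$, and it exists as long as its $H^1$ norm stays bounded. If this norm is at most $R$, then
\begin{equation}\label{holder}
\|\psi(t)-\psi(t')\|_{L^\infty}\le C_R|t-t'|^{1/4}.
\end{equation}
In the defocusing case all solutions are global and bounded in $H^1$.
\end{lemma}

\begin{proof}
Estimate \eqref{holder} follows by interpolation, since $\partial_t\psi$ is bounded in $H^{-1}$. For existence we use the standard compactness scheme \cite[Chapter 3]{Caz}. Replace $\Gamma$ by $\Gamma e^{-\eps H}$. The regularized equation conserves the mass and its own energy. By \eqref{holder}, the vertex part of that energy changes by $O(|t|^{1/4})$. This gives a uniform $H^1$ bound for a time depending only on $\|\psi_0\|_{H^1}$. A weak limit is a solution with $E(\psi(t))\le E(\psi_0)$, and it conserves the mass.

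The traces of any locally bounded solution satisfy
\[
\Gamma\psi(t)=\Gamma U(t)\psi_0-\ii\int_0^tp(\ii(t-s))F(\Gamma\psi(s))\,\d s .
\]
Uniqueness then follows from the Gr\"onwall--Abel inequality \cite[Section 3]{AL}. Reversing time gives conservation of $E$, and hence continuity in $H^1$. If all $\beta_j>0$, the vertex part of $E$ is bounded below.
\end{proof}

\section{From bounded to nonradiating solutions}\label{s3}

Let $\psi$ be as in Theorem \ref{main} and put $f=F(\Gamma\psi)$. By \eqref{holder}, every sequence $t_k\to\infty$ has a subsequence along which $\psi(t_k+\cdot)$ converges locally uniformly to a solution $\varphi\in L^\infty(\R;H^1)$. We call $\varphi$ a limiting trajectory.

\begin{proposition}\label{lim}
Every limiting trajectory is nonradiating.
\end{proposition}

\begin{proof}
Extend $\psi$ by zero to $t<0$, and let $u=\theta*\psi$ (convolution in time), where $\hat\theta\in C_c^\infty(-\infty,0)$. On a half-line, $\ii\partial_tu+u''=\ii\theta(t)\psi_0$. Let $\zeta(x)$ be smooth and non-decreasing, zero near $0$ and constant near $\infty$. Then
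\[
\frac{\d}{\d t}\Im\int\zeta\,\bar uu'\,\d x=\int\zeta'\big(|u'|^2-\Re(\bar u\,Du)\big)\d x+O(|\theta(t)|).
\]
Choose a real $\varsigma\in C_c^\infty$ with $\varsigma(\omega)^2=-\omega$ near the support of $\hat\theta$. Since $u$ is bounded and $\varsigma(D)$ has a Schwartz kernel,
\[
-\int_0^T\bar u\,Du\,\d t=\int_0^T|\varsigma(D)u|^2\,\d t+O(1)
\]
uniformly in $T$ and $x$. Therefore $\int_0^\infty\!\int\zeta'|\varsigma(D)u|^2\,\d x\,\d t<\infty$. It follows that $\theta*\varphi=0$ wherever $\zeta'>0$, and $\zeta$ is arbitrary.
\end{proof}

\begin{proposition}\label{rad}
$U(-t)\psi(t)$ has a weak limit $\psi_+$ in $H^1$. Let $v(t)=\psi(t)-U(t)\psi_+$. If $\psi(t_k+\cdot)$ converges to a standing wave $e^{\ii\omega t}\phi$, then
\begin{equation}\label{dec}
\|(v(t_k)-\phi)'\|\to0,\qquad E(\phi)=E(\psi_0)-\tfrac12\|\psi_+'\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
The vector $U(-t)\psi(t)-\psi_0=-\ii\int_0^tU(-s)\Gamma^*f(s)\,\d s$ is bounded in $H^1$ and lies in $\overline\cT$. For $\eta\in\cT$, the function $\Gamma U(s)\eta$ is Schwartz in $s$ by \eqref{spec}. So the weak limit exists. Since $U(t)\psi_+\wto0$, we have $v(t_k)\wto\phi$.

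Take a dyadic partition $\sum_N\varrho(k/N)=1$ on $k>0$, with $\varrho\in C_c^\infty(\frac12,2)$. Put $\sigma_N(k^2)=k^2\varrho(|k|/N)$ and $\mathcal K_N(t)=\Gamma\sigma_N(H)U(t)\Gamma^*$. In $\langle v,\sigma_N(H)v\rangle$ we express the first factor by Duhamel's formula from time $0$, and the second by Duhamel's formula from time $+\infty$. This gives
\begin{gather}
\langle v(t),\sigma_N(H)v(t)\rangle=\langle\psi_0-\psi_+,\sigma_N(H)U(-t)v(t)\rangle+B_N(t),\label{dd}\\
B_N(t)=-\int_0^t\!\int_t^\infty\langle\mathcal K_N(s'-s)f(s),f(s')\rangle\,\d s'\,\d s .\notag
\end{gather}
The first term on the right of \eqref{dd} tends to zero, and so does its sum over $N$, because $U(-t)v(t)\wto0$ in $H^1$. The kernel $\mathcal K_N$ is Schwartz, so $B_N(t_k)$ converges to the same integral over $s<0<s'$, computed for the standing wave. Applying \eqref{dd} to the standing wave itself, for which $\psi_+=0$, identifies this limit as $\langle\phi,\sigma_N(H)\phi\rangle$.

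To sum over $N$ we need a uniform bound. For $N\le1$, \eqref{dd} gives $|B_N|\le CN^2$. For $N\ge1$, the $\mu$-th integral in the expansion \eqref{spec} of $\mathcal K_N(t)$ is bounded by $C\min\{N^3,N^2|t|^{-1/2}\}$. It is also bounded by $CN^3(N^2|t|)^{-3}$ when $|t|\ge2(1+\ell_\mu)/N$. Hence
\[
\|\mathcal K_N\|_\infty\le CN^3,\qquad\|\mathcal K_N\|_1\le CN^{3/2},\qquad\|t\,\mathcal K_N\|_1\le CN^{1/2}.
\]
Let $h=N^{-2}$. The value of $B_N$ is unchanged if we apply $u\mapsto u-u(\cdot-h)$ to both $f1_{(0,t)}$ and $f1_{(t,\infty)}$, and divide $\sigma_N$ by $|1-e^{\ii hk^2}|^2$. The new kernel obeys the same bounds. By \eqref{holder}, the two differences are bounded by $CN^{-1/2}1_{s<t}$ and $CN^{-1/2}1_{s'>t}$, except on sets of measure $2h$, where they are bounded by $C$. Thus
\[
|B_N|\le C\big(N^{-1}N^{1/2}+N^{-1/2}hN^{3/2}+h^2N^3\big)\le CN^{-1/2}.
\]
We conclude that $\|v(t_k)'\|\to\|\phi'\|$, which proves the first claim in \eqref{dec}. The second follows from $\|\psi(t)'\|^2=\|\psi_+'\|^2+\|v(t)'\|^2+o(1)$ and conservation of energy.
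\end{proof}

\section{From nonradiating solutions to standing waves}\label{s4}

In this section $\varphi$ is nonradiating, $q=\Gamma\varphi$ and $f=F(q)$. By (F1), $q$ is bounded and holomorphic in $\C_+$, and $\tilde q$ is so in $\C_-$. The proof of Theorem \ref{rigid} has the following steps.
\begin{enumerate}[Step 1:]
\item We derive equations for $q$, in which the trapped modes appear as series with square frequencies (Section \ref{s41}).
\item We continue $q$ into $\C_-$ as far as these series converge, and bound its growth (Section \ref{s42}).
\item We show by a congruence argument that the series converge everywhere (Section \ref{s43}).
\item We classify the solutions with compact spectrum and conclude (Section \ref{s44}).
\end{enumerate}

\subsection{Equations for the traces}\label{s41}

\begin{lemma}\label{tr}
Put $\lambda_j=(\pi/L_j)^2$.
\begin{enumerate}[(i)]
\item $T^{-1}\int_0^T\varphi\,\d t\wto0$ as $T\to\infty$. In particular, $q$ has mean zero.
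\item On $(0,\infty)$ we have $\hat f=-K\hat q$, that is,
\begin{equation}\label{pos}
\hat f_j+K_{jj}\hat q_j=T_{j-1}\hat q_{j-1}+T_j\hat q_{j+1}.
\end{equation}
\item There are bounded continuous periodic functions $g_j(t)=\sum_{m\ge1}c_{j,m}e^{\ii\lambda_jm^2t}$, $1\le j<n$, and bounded holomorphic functions $h_j$ in $\C_-$ such that, on $\R$,
\begin{equation}\label{alg}
\beta_j\,\tilde q_j^{\,2}\,q_j=g_j-g_{j-1}(\cdot+\pi/\lambda_{j-1})+h_j .
\end{equation}
\item If $\spec q_j\subset\{B\}$ for all $j$ and some $B>0$, then $\varphi$ is a standing wave and all $g_j$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A weak limit point of the averages lies in $H^1$ and is linear on every edge. So it vanishes on the half-lines, and hence everywhere.

(ii) If $\hat\theta\in C_c^\infty(0,\infty)$, then $(H+D)(\theta*\varphi)=-\Gamma^*(\theta*f)$. Therefore $\theta*\varphi=-\hat\theta(D)(H+D)^{-1}\Gamma^*f$, and we apply $\Gamma$.

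(iii) If $\hat\theta\in C_c^\infty(-\infty,0)$, then $\theta*\varphi$ vanishes on the half-lines and at the vertices. On the $j$-th bounded edge it solves the free Dirichlet problem. So the negative frequency part of $\varphi$ there is
\[
\sum_m\overline{c_{j,m}}\,\frac{\sin(m\sqrt{\lambda_j}\,x)}{m\sqrt{\lambda_j}}\,e^{-\ii\lambda_jm^2t},\qquad c_{j,m}=O(m).
\]
By the vertex condition, $\bar f_j$ and $g_j-g_{j-1}(\cdot+\pi/\lambda_{j-1})$ have the same Fourier transform on $(0,\infty)$. Note that $\bar f_j$ has no spectrum in $(0,\min_l\lambda_l)$. By (F2), \eqref{holder} and induction on $j$, each $g_j$ is bounded and H\"older. Since $\bar f_j=\alpha_j\tilde q_j+\beta_j\tilde q_j^2q_j$ on $\R$, the remainder $h_j$ in \eqref{alg} has spectrum in $(-\infty,0]$.

(iv) Here $\spec f_j\subset\{B\}$, so $g_j=0$ by induction on $j$. The formulas above show that $\varphi$ has spectrum in $\{0,B\}$, and (i) removes the frequency $0$.
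\end{proof}

Fix a smooth $\chi$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put
\[
W=\chi(D)f,\qquad a=q-\chi(D)q,\qquad e=f-W .
\]
By (F1) and (F2), $W$ decays exponentially in $\C_+$, the function $a$ is entire, and $a,e$ are holomorphic and $O(e^{2|\Im z|})$ in $\C_-$. By \eqref{pos} and \eqref{heat},
\begin{equation}\label{vol}
W=-K(D)\chi(D)q,\qquad q(z)=a(z)-\int_0^\infty p(r)W(z+\ii r)\,\d r .
\end{equation}
Wherever $q$ continues into $\C_-$, so does $W$, through
\begin{equation}\label{W}
W_j=(\alpha_j+\beta_j\tilde q_jq_j)\,q_j-e_j .
\end{equation}
By analyticity, the integral equation in \eqref{vol} persists on every vertical strip $\{\Re z\in I,\ \Im z>-y\}$ in which $q$ is holomorphic.

\subsection{Continuation to complex time}\label{s42}

\begin{lemma}\label{cont}
(a) $q$ extends to a bounded holomorphic function on $\{\Im z>-\delta\}$ for some $\delta>0$.

(b) Suppose that $q$ is holomorphic in $\{\Im z>-y_0\}$ and bounded on the segment $\{t_0-\ii y:0\le y<y_0\}$. Then $q$ extends holomorphically to a neighbourhood of $t_0-\ii y_0$.
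\end{lemma}

\begin{proof}
Take $z_1=t_0\in\R$ in case (a), and $z_1=t_0-\ii(y_0-\rho/2)$ in case (b), where $\rho>0$ is small. Let $\Delta$ be the closed lower half of the disc with centre $z_1$ and radius $\rho$. For $z\in\Delta$ put $\xi=\ii(z-z_1)$, so that $\Re\xi\ge0$. Consider the equation
\begin{equation}\label{loc}
u(z)=a(z)-\int_0^\infty p(r+\xi)W(z_1+\ii r)\,\d r-\xi\int_0^1p(s\xi)\,W[u]\big(z+s(z_1-z)\big)\,\d s ,
\end{equation}
where $W[u]$ is given by \eqref{W} with $u$ in place of $q$ and $\tilde q$ unchanged.

The first two terms are continuous on $\Delta$ and holomorphic inside. They are bounded independently of $\rho$, and in case (a) independently of $t_0$. On bounded sets, the last term has size and Lipschitz constant $O(\sqrt\rho)$. So for small $\rho$, equation \eqref{loc} has a solution that is continuous on $\Delta$ and holomorphic inside.

For $z$ on the diameter of $\Delta$, Cauchy's theorem lets us move the vertical path in \eqref{vol} to the path from $z$ to $z_1$ followed by the vertical ray above $z_1$. Hence $q$ also solves \eqref{loc} on the diameter. There \eqref{loc} is a Volterra equation, so $u=q$ by the Gr\"onwall--Abel inequality. By Morera's theorem, $u$ continues $q$.
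\end{proof}

Define
\[
\tau=\sup\Big\{y:\ \sum_m|c_{j,m}|e^{\lambda_jm^2y}<\infty\ \text{ for all }j\Big\}.
\]
By Lemma \ref{cont}(a), \eqref{alg} and induction on $j$, we have $\tau\ge\delta$. If $\tau<\infty$, we call the $j$-th edge \emph{smooth} when $c_{j,m}e^{\lambda_jm^2\tau}=O(m^{-A})$ for every $A$. In that case $g_j$ is $C^\infty$ up to the line $\Im z=-\tau$.

\begin{lemma}\label{poles}
$q$ is holomorphic in $\{\Im z>-\tau\}$. If $\tau<\infty$, then some edge is not smooth.
\end{lemma}

\begin{proof}
By \eqref{alg}, $q$ is meromorphic in this half-plane. Let $z_0$ be either the highest pole of $q$ on some vertical line or, if there are no poles and all edges are smooth, any point with $\Im z_0=-\tau$. In both cases the right-hand side of \eqref{alg} is smooth along $z_0+\ii s$ up to $s=0$. Moreover, each $\tilde q_j$ either vanishes identically or has finite order at $z_0$. Hence each of $q_j(z_0+\ii s)$ and $W_j(z_0+\ii s)$ is either bounded as $s\downarrow0$, or asymptotic to $cs^{-l}$ with $c\ne0$ and an integer $l\ge1$.

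For $r>0$, the difference $p(r)-(\pi r)^{-1/2}C_0$ vanishes to infinite order at $r=0$. So \eqref{vol} gives
\[
q_j(z_0+\ii s)=-\frac1{\nu_j\sqrt\pi}\int_0^1r^{-1/2}\,W_j\big(z_0+\ii(s+r)\big)\,\d r+O(1).
\]
The right-hand side is bounded if $W_j$ is. If $W_j\sim cs^{-l}$, it is asymptotic to a non-zero multiple of $s^{1/2-l}$, which is not an integer power. Thus $q$ is bounded on the segment, and in particular it has no poles.

If all edges were smooth, Lemma \ref{cont}(b) would continue $q$ across every point of the line $\Im z=-\tau$. By \eqref{alg} and induction on $j$, each periodic function $g_j$ would then extend to a larger half-plane. This contradicts the definition of $\tau$.
\end{proof}

We call $\varphi$ \emph{persistent} if for each $j$ either $q_j\equiv0$, or $\inf_t\sup_{|s-t|\le R}|q_j(s)|>0$ for some $R$.

\begin{lemma}\label{growth}
Let $\varphi$ be persistent, and put $M(y)=\max\{1,\max_j\sup_{\Im z\ge-y}|q_j(z)|\}$. If $\tau=\infty$, then $M(y)\le e^{Cy}$ for $y\ge1$. If $\tau<\infty$, then $M(y)\le C(\tau-y)^{-C}$ for $0\le y<\tau$.
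\end{lemma}

\begin{proof}
Fix $j$ with $q_j\not\equiv0$, and let $z=t-\ii y$ with $y\ge\delta/2$. The function $u=\log(\|q_j\|_\infty/|\tilde q_j|)$ is non-negative and superharmonic in $\C_-$. Let $N(\rho)$ be its mean over the circle $|\zeta-z|=\rho$. We claim that
\begin{equation}\label{mean}
N(\eps y)\le Cy\log(1/\eps),\qquad0<\eps\le\tfrac12 .
\end{equation}
Let $I$ be the infimum of $u$ on the disc $|\zeta-z|\le y/4$. Outside this disc the minimum principle gives
\[
u(\zeta)\ge\frac{I}{\log9}\,\log\frac{|\zeta-\bar z|}{|\zeta-z|}.
\]
By persistence and uniform continuity, $u(\zeta)\le C$ at some point $\zeta=t'-\ii\eta$ with $|t'-t|\le R$, where $\eta>0$ is small and fixed. At this point the last logarithm is at least $c/y$, so $I\le Cy$. Poisson's inequality gives $N(y/2)\le3I$. Since $N$ is non-negative and concave in $\log\rho$ for $\rho<y$, \eqref{mean} follows.

The function $\log|q_j|$ is subharmonic. Averaging the logarithm of \eqref{alg} over a small circle and using \eqref{mean}, we see that $M(y)<\infty$ for all $y<\tau$.

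The multiplier $K(\omega)\chi(\omega)e^{-\eta\omega}$ has $H^1(\R)$ norm at most $C(1+\eta^{-1})$, which bounds its norm on $L^\infty$. Take $\eta=\eps y$ and suppose $(1+2\eps)y<\tau$. Then \eqref{vol} and \eqref{W} give, on the circle $|\zeta-z|=\eps y$,
\[
|\tilde q_jq_j^2|\le C\eps^{-1}e^{3y}M\big((1+2\eps)y\big).
\]
Average the logarithm over this circle, use \eqref{mean}, and apply the Phragm\'en--Lindel\"of principle. We obtain
\[
2\log M(y)\le\log M\big((1+2\eps)y\big)+Cy\log(1/\eps).
\]
Now iterate with $\eps,\eps/2,\eps/4,\dots$. All depths stay below $e^{4\eps}y$. If this number is less than $\tau$, the remainder $2^{-k}\log M(e^{4\eps}y)$ tends to zero, and $\log M(y)\le Cy\log(1/\eps)$. Choose $\eps=1/2$ if $\tau=\infty$, and $\eps=(\tau-y)/(8\tau)$ otherwise.
\end{proof}

\subsection{Trapped modes and sums of two squares}\label{s43}

\begin{lemma}\label{nt}
For every integer $b\ge1$ there is a modulus $Q$ such that no sum of two squares is congruent to $-b$ modulo $Q$.
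\end{lemma}

\begin{proof}
Write $b=2^lb'$ with $b'$ odd. If $b'\equiv1\pmod4$, take $Q=2^{l+2}$, since the odd part of a sum of two squares is never $3$ modulo $4$. Otherwise some prime $P\equiv3\pmod4$ divides $b$ to an odd power $s$. Take $Q=P^{s+1}$, since $P$ divides a non-zero sum of two squares to an even power.
\end{proof}

\begin{proposition}\label{arith}
If $\varphi$ is persistent, then $\tau=\infty$.
\end{proposition}

\begin{proof}
Suppose that $\tau<\infty$. By Lemma \ref{poles} there is a first edge $j$ that is not smooth. After rescaling space and time we may assume $\lambda_j=1$. We drop the index $j$ and write \eqref{alg} as
\begin{equation}\label{one}
\beta\tilde q^{\,2}q=g+h ,
\end{equation}
where $h$ now includes the previous edge and is $C^\infty$ up to the line $\Im z=-\tau$. Since $g$ is not smooth, $q\not\equiv0$.

By Lemma \ref{growth}, all the functions involved have tempered distributions as boundary values on this line, which we parametrize by $t$. There $g=\sum\gamma_me^{\ii m^2t}$, with $\gamma_m$ polynomially bounded. For some $A$ we have $|\gamma_m|\ge m^{-A}$ for infinitely many $m$, and we let $m\to\infty$ through these values. For a distribution $u$ put
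\[
[u]_m=\gamma_m^{-1}e^{-\ii m^2t}u .
\]
Let $\Omega=\{t:\tilde q(t-\ii\tau)\ne0\}$. Its complement is discrete.

\emph{Limits of the demodulated functions.} If $u$ is smooth, then $[u]_m\to0$ in $\mathcal D'(\R)$. Since $|m'^2-m^2|\ge\max(m,m')$ for $m'\ne m$, we also have $[g]_m\to1$. So \eqref{one} gives
\begin{equation}\label{l1}
[q]_m\to\frac1{\beta\tilde q^{\,2}}\qquad\text{in }\mathcal D'(\Omega).
\end{equation}
Put $\Lambda(\omega)=\chi(\omega)\sqrt\omega$. By \eqref{vol}, $f=-\nu\Lambda(D)q$ modulo a smooth function. For $\eta\in C_c^\infty(\Omega)$, the distribution $m^{-1}[\Lambda(D)q]_m$ tested on $\eta$ equals $[q]_m$ tested on
\[
m^{-1}\Lambda(m^2-D)\eta=\sum_{l<k}\binom{1/2}{l}m^{-2l}(-D)^l\eta+O(m^{-2k}).
\]
The error is $O(m^{-2k})$ in every Schwartz seminorm. It is negligible for large $k$, because $[q]_m$ grows at most polynomially in $m$ as a tempered distribution. The terms of the sum are supported in $\Omega$. Hence \eqref{l1} gives $m^{-1}[f]_m\to-\nu/(\beta\tilde q^2)$ in $\mathcal D'(\Omega)$.

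Squaring \eqref{one} above the line gives $(g+h)^2=\beta\tilde q^{\,3}(f-\alpha q)$. Therefore
\begin{equation}\label{l2}
m^{-1}[g^2]_m\to-\nu\tilde q\qquad\text{in }\mathcal D'(\Omega).
\end{equation}

\emph{Periodicity.} The left-hand side of \eqref{l2} is $2\pi$-periodic. By analyticity, so are $\tilde q$ and $q$. Since $q$ has non-negative spectrum and mean zero,
\begin{equation}\label{lead}
q(z)=\sum_{k\ge k_0}b_ke^{\ii kz},\qquad b_{k_0}\ne0,\quad k_0\ge1 .
\end{equation}

\emph{The congruence.} Take $Q$ from Lemma \ref{nt} with $b=2k_0$, and pass to a subsequence on which $m^2\equiv m_0\pmod Q$. The operator
\[
\Pi_su=\frac1Q\sum_{l=0}^{Q-1}e^{-2\pi\ii sl/Q}\,u(\cdot+2\pi l/Q)
\]
selects the frequencies congruent to $s$ modulo $Q$, and $\Pi_{s-m_0}[u]_m=[\Pi_su]_m$. It involves finitely many translations. So it passes to the limit in \eqref{l1} and \eqref{l2} outside a discrete set, and the resulting identities extend by analyticity.

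The frequencies of $g^2$ are sums of two squares, so $\Pi_{-2k_0}g^2=0$. By \eqref{l2}, $\Pi_{-2k_0-m_0}\tilde q=0$. Taking conjugates, $\Pi_{2k_0+m_0}q=0$. Then \eqref{l1} yields
\[
\Pi_{2k_0}\big(\tilde q^{\,-2}\big)=0
\]
as an identity between meromorphic functions in $\C_-$. On the other hand, \eqref{lead} gives
\[
\tilde q(z)^{-2}=\bar b_{k_0}^{\,-2}\,e^{2\ii k_0z}\,(1+o(1))\qquad\text{as }\Im z\to-\infty,
\]
uniformly in $\Re z$. The operator $\Pi_{2k_0}$ preserves this leading term, which is a contradiction.
\end{proof}

\subsection{Solutions with compact spectrum}\label{s44}

\begin{proposition}\label{band}
If every $\spec q_j$ is compact, then $\varphi$ is a standing wave and all $g_j$ vanish.
\end{proposition}

\begin{proof}
By Lemma \ref{tr}(i), the frequency $0$ is never an isolated point of $\spec q_j$. So either $q=0$, and Lemma \ref{tr}(iv) applies, or $B=\max_j\max\spec q_j$ is positive. Call $j$ \emph{pure} if $\spec q_j\subset\{B\}$, and \emph{top} if $B\in\spec q_j$. By Lemma \ref{tr}(iv), it suffices to show that all vertices are pure.

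By \eqref{pos}, no $f_j$ has spectrum above $B$. So (F3) shows that a top vertex is pure, with $q_j=A_je^{\ii Bt}$ and $A_j\ne0$. If $j$ is pure, then \eqref{pos} gives
\begin{equation}\label{cancel}
T_{j-1}\hat q_{j-1}+T_j\hat q_{j+1}=0\qquad\text{on }(0,\infty)\setminus\{B\}.
\end{equation}
Hence all vertices are pure as soon as an end vertex is pure, or two adjacent vertices are. Suppose that neither happens.

Take a maximal progression $j_1,j_2,\dots,j_r$ of top vertices with step $2$. Its neighbours $i_0=j_1-1$ and $i_s=j_s+1$, $1\le s\le r$, exist and are not pure. So their spectra lie strictly below $B$. By \eqref{cancel} and the vanishing of the means,
\[
q_{i_s}=-R_s(D)\,q_{i_{s-1}},\qquad R_s=T_{j_s-1}/T_{j_s},
\]
where $R_s$ is smooth and positive near $[0,B]$. In particular, the spectra of all $q_{i_s}$ have the same convex hull $[a_0,b_0]$.

By \eqref{pos}, $f_{i_s}$ equals $X_se^{\ii Bt}$ plus a function with spectrum strictly below $B$, where
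\begin{equation}\label{X}
X_s=T_{i_s-1}(B)\,A_{j_s}+T_{i_s}(B)\,A_{j_{s+1}} .
\end{equation}
By maximality, the first term is absent for $s=0$ and the second for $s=r$. Thus $X_0\ne0$, and (F3) gives $2b_0-a_0=B$. Consequently
\[
X_s=\lim_{y\to\infty}e^{-By}f_{i_s}(-\ii y)=\beta_{i_s}\lim_{y\to\infty}\big(e^{-b_0y}q_{i_s}(-\ii y)\big)^2\,\overline{e^{a_0y}q_{i_s}(\ii y)} .
\]

Let $u$ be bounded with spectrum in $[a_0,b_0]$, and write $R_s(\omega)-R_s(b_0)=(\omega-b_0)P(\omega)$. The function $e^{-\ii b_0z}P(D)u$ is bounded in $\C_-$, so its derivative at $-\ii y$ is $O(1/y)$. This means that
\[
e^{-b_0y}(R_s(D)u)(-\ii y)=R_s(b_0)\,e^{-b_0y}u(-\ii y)+O(1/y).
\]
The analogous formula holds at $+\ii y$, with $a_0$ in place of $b_0$. We obtain
\[
X_s=-\frac{\beta_{i_s}}{\beta_{i_{s-1}}}\,R_s(b_0)^2R_s(a_0)\,X_{s-1}.
\]
The factor multiplying $X_{s-1}$ is negative, because the $\beta_j$ have the same sign.

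After a change of phase we may assume $A_{j_1}>0$. Then $(-1)^sX_s>0$ for all $s$. By \eqref{X} and induction, $(-1)^{s-1}A_{j_s}>0$ for $1\le s\le r$. But then $X_r=T_{i_r-1}(B)A_{j_r}$ has the sign $(-1)^{r-1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
A locally uniform limit of time translates of $\varphi$ is nonradiating. It has the same moduli $|c_{j,m}|$, since translation multiplies each $c_{j,m}$ by a phase. If $\varphi$ is not persistent, then in some such limit one more component of $q$ vanishes identically. After at most $n$ steps we reach a persistent solution.

For this solution, Proposition \ref{arith}, Lemma \ref{growth} and (F1) show that the spectrum is compact. By Proposition \ref{band}, its coefficients $c_{j,m}$ vanish. Hence they vanish for $\varphi$ as well.

So $\tau=\infty$ for $\varphi$, and $q$ is entire by Lemma \ref{poles}. Each non-zero $q_j$ is bounded in $\C_+$ and equals $h_j/(\beta_j\tilde q_j^2)$ in $\C_-$. By (F4) its spectrum is compact, and Proposition \ref{band} concludes the proof.
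\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

\begin{lemma}\label{count}
Assume either of the two conditions in the last part of Theorem \ref{main}. Then, for each $E_*$, the set $\{\phi\in\cS:E(\phi)=E_*\}$ is countable up to phase.
\end{lemma}

\begin{proof}
Let $\phi\ne0$ have frequency $\kappa^2$. It is determined by $\kappa$ and $q=\Gamma\phi$, and $K(\kappa^2)q+F(q)=0$. This tridiagonal system shows that $q$ is real after a change of phase. So $q$ is a critical point of
\[
S(\kappa,q)=\tfrac12\,q\cdot K(\kappa^2)q+\sum_j\big(\tfrac{\alpha_j}2q_j^2+\tfrac{\beta_j}4q_j^4\big).
\]
Since $q\cdot Kq$ is the minimum of $\|u'\|^2+\kappa^2\|u\|^2$ subject to $\Gamma u=q$, we have
\[
\partial_\kappa S=\kappa\|\phi\|^2,\qquad E(\phi)=S-\tfrac\kappa2\,\partial_\kappa S .
\]
The leading terms of the critical point equations are $\beta_jq_j^3$. Hence there are exactly $3^n$ complex critical points for each $\kappa>0$, counted with multiplicity. Away from a discrete set of $\kappa$ they form analytic branches.

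Suppose that uncountably many $\kappa$ occur with energy $E_*$. Then $S-\frac\kappa2\frac{\d S}{\d\kappa}\equiv E_*$ along some local branch that contains a non-zero standing wave. On this branch $S=E_*+c\kappa^2$, with $c=\frac12\|\phi\|^2>0$. The product of $E_*+c\kappa^2-S(\kappa,q)$ over all $3^n$ critical points is analytic in $\kappa>0$, so it vanishes identically.

As $\kappa\to\infty$, the matrix $K(\kappa^2)$ is exponentially close to $\kappa\operatorname{diag}(\nu_j)$, and the critical points of the decoupled problem are non-degenerate. So every critical value equals
\[
-\sum_{j\in J}\frac{(\nu_j\kappa+\alpha_j)^2}{4\beta_j}+o(1)
\]
for some $J\subset\{1,\dots,n\}$. One of these polynomials must therefore coincide with $E_*+c\kappa^2$. In the defocusing case this contradicts $c>0$. In the focusing case $c>0$ forces $J\ne\emptyset$, and then the coefficient of $\kappa$ is non-zero by hypothesis.
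\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal A$ be the set of weak $H^1$ limit points of $\psi(t)$ as $t\to\infty$. By Proposition \ref{lim} and Theorem \ref{rigid}, every limiting trajectory is a standing wave, so $\mathcal A\subset\cS$. By Proposition \ref{rad},
\[
\inf_{\phi\in\mathcal A}\|(v(t)-\phi)'\|\to0 .
\]
Choose $\phi(t)\in\mathcal A$ that attains this infimum up to $o(1)$. Then $r(t)$ is bounded in $L^2$ and $\|r(t)'\|\to0$. The inequality $\|r\|_{L^\infty}^2\le2\|r\|\,\|r'\|$ and interpolation give \eqref{res}.

The set $\mathcal A$ is weakly compact and connected, and $E$ is constant on it by \eqref{dec}. Under either additional hypothesis, Lemma \ref{count} shows that $\mathcal A$ is countable up to phase. For fixed $x,y\in\cG$, the weakly continuous function $\phi\mapsto\phi(x)\overline{\phi(y)}$ then has a connected countable image, so it is constant on $\mathcal A$. Hence all elements of $\mathcal A$ agree up to phase.
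\end{proof}

Corollary \ref{cor} follows from Theorem \ref{main} and Lemma \ref{wp}, because $U(t)\psi_+\to0$ locally uniformly.

\small
\begin{thebibliography}{99}
\bibitem{AL} R.~Adami and J.~Lee. Microscopic derivation of a Schr\"odinger equation in dimension one with a nonlinear point interaction. arXiv preprint, 2023.
\bibitem{AT} R.~Adami and A.~Teta. A class of nonlinear Schr\"odinger equations with concentrated nonlinearity. \emph{J. Funct. Anal.}, 180:148--175, 2001.
\bibitem{BI} V.~Banica and L.~Ignat. Dispersion for the Schr\"odinger equation on networks. \emph{J. Math. Phys.}, 52:083703, 2011.
\bibitem{BKKS} V.~Buslaev, A.~Komech, E.~Kopylova, and D.~Stuart. On asymptotic stability of solitary waves in Schr\"odinger equation coupled to nonlinear oscillator. \emph{Commun. Partial Differ. Equ.}, 33:669--705, 2008.
\bibitem{CFN} R.~Carlone, R.~Figari, and C.~Negulescu. The quantum beating and its numerical simulation. arXiv:1610.00379.
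\bibitem{Caz} T.~Cazenave. \emph{Semilinear Schr\"odinger Equations}. Amer. Math. Soc., 2003.
\bibitem{Co} A.~Comech. On solutions with compact spectrum to nonlinear Klein--Gordon and Schr\"odinger equations. arXiv:2109.02187.
\bibitem{CKK} A.~Comech, A.~Komech, and E.~Kopylova. Attractors of Hamiltonian nonlinear partial differential equations. arXiv:2212.14152.
\bibitem{CCLR} O.~Costin, R.~D. Costin, J.~L. Lebowitz, and A.~Rokhlenko. Evolution of a model quantum system under time periodic forcing: conditions for complete ionization. \emph{Commun. Math. Phys.}, 221:1--26, 2001.
\bibitem{HKV} B.~Harrop-Griffiths, R.~Killip, and M.~Vi\c san. Scattering for the nonlinear Schr\"odinger equation with concentrated nonlinearity. arXiv:2507.14571.
\bibitem{Hor} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Springer, second edition, 1990.
\bibitem{KK07} A.~I. Komech and A.~A. Komech. Global attractor for a nonlinear oscillator coupled to the Klein--Gordon field. \emph{Arch. Ration. Mech. Anal.}, 185:105--142, 2007.
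\bibitem{KK10} A.~I. Komech and A.~A. Komech. On global attraction to solitary waves for the Klein--Gordon field coupled to several nonlinear oscillators. \emph{J. Math. Pures Appl.}, 93:91--111, 2010.
\bibitem{KoKo} A.~I. Komech and E.~A. Kopylova. Attractors of nonlinear Hamiltonian partial differential equations. \emph{Russian Math. Surveys}, 75:1--87, 2020.
\bibitem{Lev} B.~Ya. Levin. \emph{Lectures on Entire Functions}. Amer. Math. Soc., 1996.
\bibitem{MA} B.~A. Malomed and M.~Y. Azbel. Modulational instability of a wave scattered by a nonlinear center. \emph{Phys. Rev. B}, 47:10402, 1993.
\bibitem{PJC} C.~Presilla, G.~Jona-Lasinio, and F.~Capasso. Nonlinear feedback oscillations in resonant tunneling through double barriers. \emph{Phys. Rev. B}, 43:5200, 1991.
\bibitem{Tao} T.~Tao. A (concentration-)compact attractor for high-dimensional non-linear Schr\"odinger equations. \emph{Dyn. Partial Differ. Equ.}, 4:1--53, 2007.
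\bibitem{Ten} L.~Tentarelli. A general review on the NLS equation with point-concentrated nonlinearity. arXiv:2304.09086.
\end{thebibliography}

\end{document}
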